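# K-promotion on rectangles is computationally universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Promotion of standard Young tableaux of shape $a\times b$ satisfies $\mathcal P^{ab}=\mathrm{id}$, and Bloom, Pechenik and Saracino proved that the sum of the entries in two opposite boxes has the same average on every orbit. Both properties can fail for K-promotion of increasing tableaux, and the resulting orbits have resisted description.

We show that K-promotion on rectangles simulates every reversible finite-state transducer on a circular tape, using a number of repeated entries that does not depend on the length of the tape. Consequently, deciding whether two rectangular increasing tableaux lie in the same orbit is PSPACE-complete, even when the number of repeated entries is a fixed constant. The orbit problem for rowmotion on plane partitions in a box is also PSPACE-complete. Finally, it is PSPACE-hard to tell whether an orbit is even approximately homomesic.

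## 1. Introduction

Let $\mathrm{Inc}^d(a\times b)$ be the set of fillings of the $a\times b$ rectangle by integers from $\{1,\dots,d\}$ that increase strictly along rows and down columns. Let $\mathcal P$ denote K-promotion on this set [9, 13]. Following [2], we write $\mathrm{Inc}_q(a\times b)$ for the subset in which $d=ab-q$ and every label occurs, and we call $q$ the number of *repeated entries*. For a set $S$ of boxes, $\sigma_S(T)$ is the sum of the entries of $T$ in $S$.

When $q=0$, the operator $\mathcal P$ is ordinary promotion and $\mathcal P^d$ is the identity. If $S$ is a pair of boxes exchanged by $180^\circ$ rotation, then $\sigma_S$ has average $d+1$ on every orbit [2]. That is, $\sigma_S$ is *homomesic* in the sense of Propp and Roby [12]. For $q>0$ both statements remain true for two rows [2, 9], but they fail in general.

The general case includes a well-known problem. Dilks, Pechenik and Striker [5] showed that K-promotion on $\mathrm{Inc}^{a+b+c-1}(a\times b)$ is conjugate to rowmotion on plane partitions in an $a\times b\times c$ box, whose study goes back to Cameron and Fon-Der-Flaass [3]. The known results find order in this system:

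- The set of labels that occur rotates cyclically [5].
- $\mathcal P^d$ fixes the entries on the boundary of the rectangle, and opposite boundary boxes are homomesic [10].
- For $c\ge1$, no orbit size is coprime to $a+b+c-1$ [8].

Patrias and Pechenik [8, Remark 1.2] ask for an understanding of the orbit sizes themselves. We show that the interior of the tableau can carry out arbitrary computations.

A *reversible transducer* consists of finite sets $Q$ and $\Sigma$ and a permutation $G$ of $Q\times\Sigma$. It acts on *configurations* $\gamma\in Q\times\Sigma^n$ by
$$\Phi(h;z_1,\dots,z_n)=(h';z_2,\dots,z_n,z_1'),\qquad (h',z_1')=G(h,z_1).$$
Our main result is the following.

**Theorem 1.1.** *For every reversible transducer there is a constant $q$ with the following property. For each $n\ge3$ there are $a,b=O(n)$ and an injection $\gamma\mapsto T_\gamma$ from $Q\times\Sigma^n$ to $\mathrm{Inc}_q(a\times b)$, computable in polynomial time, such that $p=(ab-q)/n$ is an integer and*
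$$\mathcal P^{p}(T_\gamma)=T_{\Phi(\gamma)}.$$
*For $0<t<p$, the tableau $\mathcal P^t(T_\gamma)$ is not in the image of this injection.*

**Theorem 1.2.** *There is a constant $q$ for which it is PSPACE-complete to decide whether two given tableaux in $\mathrm{Inc}_q(a\times b)$ lie in the same K-promotion orbit. It is also PSPACE-complete to decide whether two given plane partitions in an $a\times b\times c$ box lie in the same rowmotion orbit.*

**Theorem 1.3.** *Given $T\in\mathrm{Inc}^d(a\times b)$ and a pair $S$ of opposite boxes, it is PSPACE-hard to distinguish between the following cases:*

*(a) the average of $\sigma_S$ on the orbit of $T$ is within $d/100$ of $d+1$;*

*(b) this average differs from $d+1$ by at least $d/10$.*

Here $a,b,c,d$ are part of the input and are written in unary. Thus, unless $\mathrm P=\mathrm{PSPACE}$, there is no efficiently computable invariant that classifies the orbits, and no efficient test for which orbits have the homomesic average.

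Other reversible systems are known to be complete for polynomial space; see [4, 6] and the references there. From that subject we borrow the reversible simulations of Bennett [1] and of Lange, McKenzie and Tapp [7]. Our proof passes through a version of tropical friezes [11] with varying coefficients. Pechenik [9] had already related ordinary tropical friezes to K-promotion of two-row tableaux.

Section 2 describes K-promotion on tableaux built from vertical strips. Section 3 uses these tableaux to model lattice paths above a fixed floor. In Section 4 we deduce Theorem 1.1 from two lemmas and prove the first by growth diagrams. The second is proved in Section 5. Section 6 contains the proofs of Theorems 1.2 and 1.3.

## 2. Basic facts about K-promotion

The K-Bender–Knuth involution $\kappa_i$ changes $i$ to $i+1$ in every box not adjacent to an $i+1$. Simultaneously it changes $i+1$ to $i$ in every box not adjacent to an $i$. Equivalently, it applies the switch of K-jeu de taquin to these two labels and then exchanges their names. The involutions $\kappa_i$ and $\kappa_j$ commute when $|i-j|>1$, and by [5, §2],
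$$\mathcal P=\kappa_{d-1}\circ\cdots\circ\kappa_1 .$$

Fix $r\ge3$. For a partition $\mu$ with at most $r$ parts, put $\delta_\rho(\mu)=\mu_\rho-\mu_{\rho+1}$. We build tableaux from words in two kinds of letters. Each letter adds a vertical strip filled with the next $r-1$ labels.

- The letter $O_\rho$, for $1\le\rho\le r$, adds a box to each of the $r$ rows except row $\rho$. The labels increase downward.
- The letter $I_\rho$, for $1\le \rho<r$, adds a box to each of the $r$ rows. The labels increase downward, except that rows $\rho$ and $\rho+1$ receive the same label.

For $\rho<r$, the letters $O_\rho$ and $I_\rho$ are *legal* at the shape $\mu$ if $\delta_\rho(\mu)\ge1$. The letter $O_r$ is always legal. A word of $L$ legal letters builds an increasing tableau with $(r-1)L$ labels. At each stage,
$$\delta_\rho=\#\{O_{\rho+1}\text{ used so far}\}-\#\{O_\rho\text{ used so far}\}.\tag{1}$$

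Let $\tau_x$ be the product of $\kappa_i$'s that moves the labels of the $x$th strip, largest first, past all the labels of the $(x+1)$st strip.

**Lemma 2.1.** *Let $X,Y$ be the $x$th and $(x+1)$st letters, and let $\mu$ be the shape before $X$. Then $\tau_x$ interchanges $X$ and $Y$, except in the following cases, where it does nothing:*

- *$(X,Y)=(O_{\rho+1},O_\rho)$ or $(O_{\rho+1},I_\rho)$, and $\delta_\rho(\mu)=0$;*
- *$(X,Y)=(I_\rho,O_\rho)$ and $\delta_\rho(\mu)=1$.*

*Proof.* The labels of $X$ are moved from the bottom up. Write $\bullet$ for the moving label. We may assume inductively that, in each row $\rho'$ already treated, any label of $Y$ lies in column $\mu_{\rho'}+1$.

Consider a $\bullet$ in row $\rho$. The box below it can contain a label of $Y$ only in two situations:

(i) $\delta_\rho(\mu)=0$;

(ii) $\delta_\rho(\mu)=1$ and $X=I_\rho$, so that row $\rho+1$ is treated at the same time.

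Suppose the box below contains no label of $Y$, or contains one that exceeds a label of $Y$ to the right of the $\bullet$. Then the $\bullet$ moves one step right if $Y$ meets row $\rho$, and stays put otherwise. It goes no further. If this happens in every row, the two letters are interchanged.

Otherwise $Y$ is $O_\rho$ or $I_\rho$. In situation (i), the legality of $Y$ then forces $X=O_{\rho+1}$. This leaves four possibilities for rows $\rho$ and $\rho+1$, where $y$ is a label of $Y$:
$$(O_{\rho+1},O_\rho):\ \begin{matrix}\bullet\\ y\end{matrix}\ \to\ \begin{matrix}y\\ \bullet\end{matrix}\qquad\qquad (O_{\rho+1},I_\rho):\ \begin{matrix}\bullet&y\\ y&\end{matrix}\ \to\ \begin{matrix}y&\bullet\\ \bullet&\end{matrix}$$
$$(I_\rho,O_\rho):\ \begin{matrix}&\bullet\\ \bullet&y\end{matrix}\ \to\ \begin{matrix}&y\\ y&\bullet\end{matrix}\qquad\qquad (I_\rho,I_\rho):\ \begin{matrix}&\bullet&y\\ \bullet&y&\end{matrix}\ \to\ \begin{matrix}&y&\bullet\\ y&\bullet&\end{matrix}$$
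No $\bullet$ moves again. In the first two pictures this is because the legality of $O_{\rho+1}$ makes row $\rho+2$ of $\mu$, if there is one, shorter than row $\rho+1$. In all four cases the resulting pair of letters is again $(X,Y)$, and in the fourth this agrees with interchanging them. ∎

**Lemma 2.2.** *Suppose a legal word of length $L\ge2$ builds a tableau $T$ of rectangular shape with $r$ rows. Then*

*(a) $\mathcal P^{r-1}(T)=\tau_{L-1}\circ\cdots\circ\tau_1(T)$;*

*(b) for $0\le t<r-1$, the entry of $\mathcal P^t(T)$ in box $(1,2)$ is $r-t$.*

*Proof.* Commuting factors in $(\kappa_{d-1}\cdots\kappa_1)^{r-1}$ gives
$$\mathcal P^{r-1}=F\circ\tau_{L-1}\circ\cdots\circ\tau_1\circ E,$$
where $E$ involves only the first $r-1$ labels and $F$ involves only the last $r-1$. A legal word for a rectangle begins with $O_r$ and ends with $O_1$. By Lemma 2.1, the word remains legal after applying the $\tau_x$. So $E$ and $F$ each act on labels that form a single column, and both act trivially. This proves (a).

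The first column of $T$ begins $1,\dots,r-1$, and box $(1,2)$ contains $r$. Each of the first $r-2$ promotions therefore slides down the first column and merely decrements box $(1,2)$. This proves (b). ∎

## 3. Lattice paths above a floor

Our paths start at $(0,0)$ and have steps $U=(1,1)$ and $D=(1,-1)$. A *floor* is a path
$$\Gamma=UD\,w_{r-1}\,UD\,w_{r-2}\cdots UD\,w_1\,UD,$$
where each $w_\rho$ is a possibly empty power of $U$ or of $D$. The nonempty $w_\rho$ are called *ramps*. If their total length is $q$, then $\Gamma$ has length $L=2r+q$.

Number the displayed factors $UD$ as $r,r-1,\dots,1$ from left to right. Mark both steps of factor $\rho$ with $O_\rho$, and mark the steps of $w_\rho$ with $I_\rho$.

Let $\pi$ be a path weakly above $\Gamma$ with the same endpoints. Give the $j$th up-step of $\pi$ the mark of the $j$th up-step of $\Gamma$, and do the same for down-steps. This turns $\pi$ into a word.

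It helps to imagine an *up-reader* and a *down-reader*, each working through its own list of marks. A reader is *at $\rho$* if it has read $O_r,\dots,O_{\rho+1}$ but not $O_\rho$. By (1), $\delta_\rho$ is the number of readers at $\rho$. Since a reader is at $\rho$ whenever it reads $O_\rho$ or $I_\rho$, the word is legal. Each row is omitted twice, so the word builds a tableau
$$T(\pi)\in \mathrm{Inc}_q\big(r\times(L-2)\big).$$

Two facts follow directly from the form of $\Gamma$:

- A lattice point is weakly above $\Gamma$ exactly when the down-reader has read no more $O$'s than the up-reader.
- For $1\le\rho<r$, both readers are at $\rho$ exactly at the vertices of $w_\rho$, endpoints included.

Call $\pi$ *safe* if it contains no vertex of a ramp. A safe path is determined by its word. Indeed, when both readers are at $\rho$, the next letter must be an $O_\rho$ read by the up-reader. Otherwise the index of the letter identifies its reader.

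Define $\partial\pi$ as follows. For $x=1,\dots,L-1$ in turn, interchange steps $x$ and $x+1$ if the result stays weakly above $\Gamma$.

**Lemma 3.1.** *If $\pi$ is safe, then $\mathcal P^{r-1}(T(\pi))=T(\partial\pi)$.*

*Proof.* By Lemma 2.2, it suffices to compare the $x$th move on the path with $\tau_x$. When this move is made, vertex $x$ is still a vertex of $\pi$.

Suppose the two steps have the same direction, so the path does not change. Either the letters are equal, or they form one of the three pairs in Lemma 2.1, with their common reader at $\rho$ at vertex $x$. In the latter case the other reader is not at $\rho$. For the pairs containing $I_\rho$, this holds because $\pi$ is safe. For $(O_{\rho+1},O_\rho)$, it holds because otherwise vertex $x-1$ or $x+1$ would be below $\Gamma$. Hence the condition on $\delta_\rho$ in Lemma 2.1 is met, and the word does not change.

Suppose the steps have different directions. The letters then belong to different readers, so no exceptional case of Lemma 2.1 occurs and $\tau_x$ interchanges them. The steps are interchanged too, unless this would put the down-reader ahead. In that event both letters are the same $O_\rho$, and neither the word nor the path changes. ∎

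**Example 3.2.** Let $\Gamma=UD\cdot U\cdot UD\cdot D\cdot UD$ and $\pi=UUUUDDDD$. The word of $\pi$ is $O_3I_2O_2O_1O_3O_2I_1O_1$, and $\partial\pi=UUUDDDUD$. We have
$$T(\pi)=\begin{matrix}1&3&5&9&11&13\\2&4&7&10&13&15\\4&6&8&12&14&16\end{matrix}\quad\xrightarrow{\ \mathcal P^2\ }\quad\begin{matrix}1&3&5&7&9&11\\2&4&8&11&13&15\\4&6&10&12&14&16\end{matrix}=T(\partial\pi).$$

## 4. Proof of the main result by growth diagrams

Fix integers $\Lambda\ge3$ and $e_\infty\ge0$. Fix also integer *coefficients* $\beta(i,\ell)$, for $\ell\ge2$, that depend on $i$ only modulo $\Lambda$ and equal a constant $\beta_\infty$ when $\ell\ge\Lambda$. Let $N=n\Lambda$ with $n\geq3$.

A *frieze* is an integer array $e(i,\ell)$, for $i\ge0$ and $1\le\ell\le N-1$, such that $e(i,1)=0$, $e(i,N-1)=e_\infty$, and
$$e(i+1,\ell)+e(i,\ell)=\max\{e(i+1,\ell-1)+e(i,\ell+1),\ \beta(i,\ell)\}\qquad(2\le \ell\le N-2).\tag{2}$$
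It is determined by its row $e(0,\cdot)$. It is *bounded by $H$*, where $H\ge1$, if $2e_\infty$ and all $|e(i,\ell)|$ and $|\beta(i,\ell)|$ are at most $H$.

Given $H$, put
$$k_i=20H\big(2^\Lambda+2^{\,i\bmod\Lambda}\big),\qquad s_i=k_i+k_{i+1},\qquad \theta_i=s_0+\dots+s_{i-1},\qquad L=\theta_N.$$
For a frieze bounded by $H$, define
$$Y(i,i)=0,\qquad Y(i,i+N)=2e_\infty,\qquad Y(i,i+\ell)=k_i+k_{i+\ell}+2e(i,\ell)\quad(0<\ell<N).$$
A *V* is a possibly empty run of down-steps followed by a possibly empty run of up-steps. Let $\pi_i$ be the path of length $L$ that has height $Y(i,j)$ at position $\theta_j-\theta_i$ and is a V between consecutive such positions.

**Lemma 4.1.** *There is a floor $\Gamma$ of length $L$, whose total ramp length is independent of $n$, with the following properties for every frieze bounded by $H$.*

*(a) The path $\pi_0$ is weakly above $\Gamma$, and all the paths $\partial^t\pi_0$ are safe.*

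*(b) $\partial^{\theta_i}\pi_0=\pi_i$ for all $i\ge0$.*

*(c) Every peak of $\partial^t\pi_0$ is at a position of the form $\theta_j-t$.*

**Lemma 4.2.** *Take a reversible transducer, and identify $\Sigma$ with $\{0,\dots,|\Sigma|-1\}$ in any way. There are $\Lambda,e_\infty,\beta,H$, all independent of $n$, and a polynomial-time injection $\gamma\mapsto e_\gamma$ from configurations to rows, such that the frieze with initial row $e_\gamma$ is bounded by $H$ and has $e_{\Phi(\gamma)}$ as its row $\Lambda$. For $\gamma=(h;z_1,\dots,z_n)$, we have $e_\gamma(j\Lambda)=e_\infty+z_j$ for $1\le j<n$.*

Before proving these lemmas, we deduce the main theorem.

*Proof of Theorem 1.1.* Let $\pi(\gamma)$ be the path $\pi_0$ of the frieze with initial row $e_\gamma$, and put $T_\gamma=T(\pi(\gamma))$. This map is injective because the paths are safe. We have $L=n\theta_\Lambda$, and the number $q$ of repeated entries is the total ramp length.

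Put $p=(r-1)\theta_\Lambda$, so that $np$ is the number of labels. Since $k_i$ has period $\Lambda$, Lemmas 3.1, 4.1 and 4.2 give $\mathcal P^p(T_\gamma)=T_{\Phi(\gamma)}$.

Now suppose $\mathcal P^t(T_\gamma)=T_{\gamma'}$. By Lemma 2.2(b), $t=(r-1)t'$ for an integer $t'$, and then $\partial^{t'}\pi(\gamma)=\pi(\gamma')$. The latter path has peaks at $\theta_1$ and $\theta_2$. By Lemma 4.1(c), both $\theta_1+t'$ and $\theta_2+t'$ are among the $\theta_j$.

Any two of the $s_j$ sum to more than $s_1$, and $s_j=s_1$ only when $j\equiv1\pmod\Lambda$. Hence $t'=\theta_j-\theta_1$ for such a $j$. So $\theta_\Lambda$ divides $t'$, and $p$ divides $t$. ∎

*Proof of Lemma 4.1.* **The floor.** Put
$$x(i,\ell)=2(k_{i+1}+\dots+k_{i+\ell}),$$
and call the interval of radius $10H$ around this point the *window* of $(i,\ell)$. For $1\le\ell<\Lambda$, the binary expansion of $x(i,\ell)/40H$ determines $\ell$ and $i\bmod\Lambda$. So these windows are at least $20H$ apart. They occur in increasing order of $\ell$ and precede all windows with $\ell\ge\Lambda$. Since $L-x(i,\ell)=x(i+\ell,N-\ell)$, the windows with $\ell=N-1$ are likewise separated from the others.

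Say that a floor has *level* $\beta$ on an interval if it takes only the values $\beta$ and $\beta+1$ there and has no ramp vertex there. Choose $\Gamma$, ending at height $2e_\infty$, to have

- level $0$ from $x=0$ through all the windows with $\ell=1$;
- level $\beta(i,\ell)$ on the window of $(i,\ell)$, for $2\le\ell<\Lambda$;
- level $\beta_\infty$ on an interval containing all the windows with $\Lambda\le\ell\le N-2$;
- level $2e_\infty$ from the windows with $\ell=N-1$ through $x=L$.

Each gap between these intervals has room for the one ramp, of length at most $2H$, that is needed to change level. The sequence of levels does not depend on $n$, so neither does the total ramp length. Note that $\Gamma\le H+1$ everywhere.

**The growth diagram.** Write $y(t,u)$ for the height of the $t$th path at position $x=u-t$. The definition of $\partial$ is equivalent to the local rule
$$y(t+1,u+1)=y(t+1,u)+y(t,u+1)-y(t,u),\tag{3}$$
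except that $y(t+1,u+1)=y(t,u)$ when the right side of (3) is less than $\Gamma(u-t)$. We exhibit a solution with $y(\theta_i,\theta_j)=Y(i,j)$.

The lines $t=\theta_i$ and $u=\theta_j$ cut the strip $0\le u-t\le L$ into triangles along its two edges and rectangular blocks. On the triangles put $y=x$ and $y=2e_\infty+L-x$, respectively. These functions satisfy (3), lie weakly above $\Gamma$, and avoid the ramps.

Consider the block $[\theta_i,\theta_{i+1}]\times[\theta_j,\theta_{j+1}]$, where $j=i+\ell$ and $1\le\ell\le N-1$. Let $\beta$ be the level on the window of $(i,\ell)$. Let $A$ be the number of down-steps in the V of length $s_j$ from $Y(i,j)$ to $Y(i,j+1)$. Let $C$ be the number in the V of length $s_i$ from $Y(i,j)$ to $Y(i+1,j)$. Put $o=A+C+\beta-Y(i,j)$. Explicitly:

| | $A$ | $C$ | $o$ |
|---|---|---|---|
| $\ell=1$ | $k_j-e(i,2)$ | $s_i$ | $A$ |
| $1<\ell<N-1$ | $k_j+e(i,\ell)-e(i,\ell+1)$ | $k_i+e(i,\ell)-e(i+1,\ell-1)$ | $\beta-e(i,\ell+1)-e(i+1,\ell-1)$ |
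| $\ell=N-1$ | $s_j$ | $k_i+e_\infty-e(i+1,N-2)$ | $C$ |

In every case $0\le A\le s_j$, $0\le C\le s_i$ and $o\le\min(A,C)$. Writing $\xi^+=\max(\xi,0)$, define $y$ on the block by
$$y(\theta_i+t,\theta_j+u)=\beta+\big|(C-t)^++(A-u)^+-o\big|+(t-C)^++(u-A)^+.\tag{4}$$
This function is a V along every row and column, and it has the prescribed V's along $t=0$ and $u=0$. Its values at the corners $(0,0)$ and $(s_i,s_j)$ sum to
$$s_i+s_j+2\max(\beta,\beta-o).$$
By (2), or directly when $\ell\in\{1,N-1\}$, the value at the far corner is therefore $Y(i+1,j+1)$. So the pieces agree along their common sides.

Let $x_0=\theta_j+A-\theta_i-C$. From (4) we get
$$y\ge\beta\qquad\text{and}\qquad y\ge\beta+|x-x_0|-o.$$
We apply the second bound to each row of the table.

- If $1<\ell<N-1$, then $|x_0-x(i,\ell)|\le2H$ and $|o|\le3H$. So $y>4H$ outside the window.
- If $\ell=1$, then $x_0=o=A$. So $y\ge x-x(i,1)-2H>8H$ to the right of the window.
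- If $\ell=N-1$, then $x_0=L-C$ and $o=C$. So $y\ge x(i,N-1)-x-3H>7H$ to the left of the window.

Thus, at each point of the block, either $y>H+1$ or the floor has level $\beta$. Since $y\ge\beta$, and $y$ and $\Gamma$ have the same parity, it follows that $y$ is weakly above $\Gamma$ and avoids the ramps.

Finally, (4) satisfies (3) on every unit square except those with $t<C$, $u<A$ and $(C-t)+(A-u)=o+1$. On such a square, $y$ equals $\beta+1$ at $(t,u)$ and $(t+1,u+1)$, and equals $\beta$ at the other two corners. As $\beta+1\le H+1$, the floor has level $\beta$ there. The value $\beta-1$ given by (3) is then forbidden, and the local rule prescribes $\beta+1$, as required.

This proves (a) and (b). Part (c) holds because every row of a block or triangle is a V. ∎

## 5. Programming a tropical frieze

This section proves Lemma 4.2. We first work with a more flexible array $\varphi(i,\ell)$, which vanishes at the *sites* $\ell=1$ and $\ell=N-1$. Put
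$$\chi=\varphi(i+1,\ell-1)+\varphi(i,\ell+1).$$
Each entry $\varphi(i+1,\ell)$ is computed by one of three rules:
$$\mathsf{Neg}:\ -\varphi(i,\ell),\qquad \mathsf{Free}:\ \chi-\varphi(i,\ell),\qquad \mathsf{Max}_\alpha:\ \max(\chi,\alpha)-\varphi(i,\ell).$$
Let $m=\Lambda-1$. A *program* assigns a rule to each $(i,\ell)$, periodically in $i$ with period $\Lambda$. It must use $\mathsf{Neg}$ at site $2$ and $\mathsf{Free}$ at all sites $\ell>m$.

**Lemma 5.1.** *Fix a program and an integer $R\ge1$. There are $e_\infty$, coefficients $\beta$, and an array $\eta(i,\ell)$, all independent of $N$, with the following property. If $\varphi$ obeys the program and $|\varphi|\le R$, then $e=e_\infty+\eta+\varphi$ is a frieze. The array $\eta$ has period $\Lambda$ in $i$ and vanishes for $\ell\ge m$.*

*Proof.* Since $|\chi|\le2R$, every rule can be written as
$$\varphi(i+1,\ell)+\varphi(i,\ell)=\max\{\chi-\omega(i,\ell),\ \alpha(i,\ell)\}.$$
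For $\mathsf{Max}_\alpha$ take $\omega=0$. For $\mathsf{Free}$ take $\omega=0$ and $\alpha=-2R$. For $\mathsf{Neg}$ take $\alpha=0$ and $\omega=2R$; any larger $\omega$ would also do.

Set $\eta=0$ for $\ell\ge m$. For $\ell=m,m-1,\dots,3$ in turn, define $\eta(\cdot,\ell-1)$ by
$$\eta(i+1,\ell)+\eta(i,\ell)-\eta(i+1,\ell-1)-\eta(i,\ell+1)=\omega(i,\ell).\tag{5}$$
Equation (5) holds automatically for $\ell>m$. Finally set $\eta(i,1)=-e_\infty$, with $e_\infty\ge0$ so large that the left side of (5) is at least $2R$ when $\ell=2$. Use that value as $\omega(i,2)$.

Then $e$ has the required boundary values, and it satisfies (2) with
$$\beta(i,\ell)=2e_\infty+\eta(i+1,\ell)+\eta(i,\ell)+\alpha(i,\ell).$$
This equals $2e_\infty-2R$ for all $\ell\ge\Lambda$. ∎

*Proof of Lemma 4.2.* Identify $Q$ with a set of multiples of $|\Sigma|$, so that $z-h$ determines the pair $(h,z)\in Q\times\Sigma$. Encode $\gamma=(h;z_1,\dots,z_n)$ by the row of $\varphi$ that has

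- $h$ at site $m-3$;
- $z_n$ at site $m-1$;
- $z_j$ at site $j\Lambda$, for $1\le j<n$;
- zeros elsewhere.

We construct a program that carries this row to the row of $\Phi(\gamma)$ in $\Lambda$ steps, with entries bounded independently of $n$. Lemma 5.1 then finishes the proof. At sites $\ell\le m$, the rule is $\mathsf{Neg}$ unless stated otherwise.

**Elementary moves.** Consider the sites $m-3$, $m-2$ and $m-1$ while sites $m-4$ and $m$ hold zero. Write $\varphi_\ell$ for the current value at site $\ell$, and put $\Delta_\ell=\varphi_{\ell+1}-\varphi_{\ell-1}$.

Two consecutive rows of $\mathsf{Neg}$ restore these sites. If we change the rule at one of the three sites $\ell$ in one of the two rows, then only $\varphi_\ell$ is altered:

- $\mathsf{Free}$ in the first row subtracts $\Delta_\ell$;
- $\mathsf{Max}_\alpha$ in the first row subtracts $\max(\Delta_\ell,\alpha)$;
- $\mathsf{Max}_{-\alpha}$ in the second row subtracts $\min(\Delta_\ell,\alpha)$.

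We claim that, on any finite set of states, a sequence of these moves can add $g(\Delta_\ell)$ to $\varphi_\ell$, for any prescribed function $g:\mathbb Z\to\mathbb Z$.

First, extreme values of $\alpha$ subtract large constants of either sign, so we can add any constant.

Next, take two adjacent sites $\ell,\ell+1$ among the three. In the coordinates $(\xi,\xi')=(\varphi_\ell-\varphi_{\ell+2},\ \varphi_{\ell+1}-\varphi_{\ell-1})$, the two $\mathsf{Free}$ moves are
$$(\xi,\xi')\mapsto(\xi-\xi',\xi')\qquad\text{and}\qquad(\xi,\xi')\mapsto(\xi,\xi'+\xi).$$
Their product has order six. So the inverse of each is a sequence of moves, and we can add $\Delta_\ell$ at any of the three sites.

Hence we can also add $\max(\Delta_\ell,\alpha)=\Delta_\ell+\alpha-\min(\Delta_\ell,\alpha)$. On a finite set of integers, every integer-valued function is an integer combination of $1$ and the functions $\max(\cdot,\alpha)$. This proves the claim.

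**Applying $G$.** Suppose the three sites hold $(h,0,z)$, and let $G(h,z)=(h',z')$. Add $\Delta_{m-2}$ to the middle site to obtain $(h,z-h,z)$.

Now $\Delta_{m-3}=z-h$ and $\Delta_{m-1}=h-z$, and each of these determines $(h,z)$. So we can change the outer sites to obtain $(h',z-h,z')$.

Then $\Delta_{m-2}=z'-h'$ determines $(h',z')$. Because $G$ is a bijection, it also determines $z-h$. So we can clear the middle site and reach $(h',0,z')$.

This routine takes an even number of rows, independent of $m$ and $n$. Choose $\Lambda\ge8$ even and at least two more than this number.

**The tape.** Each period of the program runs as follows. Row $0$ uses $\mathsf{Free}$ at site $m$. Row $1$ uses $\mathsf{Free}$ at sites $m-1$ and $m$. Next comes the routine for $G$, and the remaining rows, an even number of them, use $\mathsf{Neg}$.

Let $z_{n+s}$ be the symbol appended to the tape by the $s$th application of $\Phi$. Put $v_{s\Lambda}=z_s$, and put $v_j=0$ when $\Lambda\nmid j$. We claim that
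$$\varphi(i,\ell)=v_{i+\ell}-v_{i+N-1}\qquad(m\le\ell\le N-1).\tag{6}$$
This formula is correct for $i=0$, vanishes at $\ell=N-1$, and obeys $\mathsf{Free}$ at the sites $\ell>m$. So it remains to check site $m$. There (6) gives $z_{s+1}-z_{s+n}$ when $i=s\Lambda+1$, and gives $0$ at all other times.

At time $s\Lambda$, site $m-1$ holds $z_{s+n}$ by induction. By (6), site $m+1$ holds $z_{s+1}$ at that time and $-z_{s+n}$ one step later. The first two rows of the period therefore act on the sites $(m-1,m)$ by
$$(z_{s+n},\,0)\ \longmapsto\ (-z_{s+n},\ z_{s+1}-z_{s+n})\ \longmapsto\ (z_{s+1},\,0),$$
in agreement with (6). Site $m$ then stays zero for the rest of the period.

The routine for $G$ now updates the state and replaces $z_{s+1}$ by $z_{s+n+1}$. So row $(s+1)\Lambda$ encodes $\Phi^{s+1}(\gamma)$. All entries lie in a finite set that does not depend on $n$. ∎

## 6. Orbits, plane partitions and homomesy

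We need one transducer that can run arbitrary programs. The following lemma adapts standard arguments from [1, 7, 14]. A *lap* consists of $n$ applications of $\Phi$.

**Lemma 6.1.** *There is a reversible transducer, some of whose symbols carry a bit called the flag, with the following property. Given an instance of a fixed PSPACE problem, one can compute in polynomial time two configurations $\gamma^0,\gamma^1$ that differ only in that their flags are $0$ and $1$. At the start of every lap, $z_1$ is the only symbol with a flag and $z_n$ is a fixed blank symbol. Moreover:*

*(a) if the answer is no, the flag never changes;*

*(b) if the answer is yes, then $\gamma^0$ and $\gamma^1$ lie in the same orbit, and the flag takes each value at the start of exactly half of the laps in a period.*

*Proof.* An *instruction* is a permutation of $\{0,1\}^5$. A state consists of an instruction and a bit. A tape symbol is an instruction, a bit, a blank, or an *accumulator* in $\{0,1\}^4$, whose last bit is the flag.

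On reading an instruction or a bit, the transducer exchanges it with the corresponding part of its state. On reading an accumulator, it applies its instruction to the five bits formed by its own bit and the accumulator. It ignores blanks. This defines a permutation $G$ of $Q\times\Sigma$.

Put one accumulator first on the tape and one blank last. Counting those held in the state, suppose there are $n_1$ data bits and $n_2$ instructions, with $n_1\mid n_2$. Each lap executes one instruction on one data bit and then rotates both lists cyclically.

To apply a reversible gate to three data bits, we exchange them into the accumulator as they come by, apply the gate, and exchange them back. A data bit can control a flip of the flag in a single instruction. Hence any circuit of such gates can be executed once every $n_2$ laps, with $n_2$ polynomial in the size of the circuit.

Now take a deterministic polynomial-space machine for the problem, equipped with a step counter and a unique accepting configuration. Its configurations form a forest under the move relation. The answer is yes exactly when the initial and accepting configurations lie in the same tree.

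As in [7], walking around each tree defines a permutation $f$ of the directed edges, with one cycle per tree. Both $f$ and $f^{-1}$ are computable in polynomial time, and we extend them by the identity to all bit strings of a suitable length. By [1, 14], $f$ is computed by a polynomial-size circuit of reversible three-bit gates, using auxiliary bits that begin and end at zero.

Append gates that flip the flag exactly when the current edge is one chosen edge into the accepting configuration. Start at an edge leaving the initial configuration. If the answer is no, the chosen edge is never reached. If it is yes, the flag flips once in each cycle of $f$. ∎

*Proof of Theorem 1.2.* Both problems are in PSPACE, since one can follow an orbit until it closes. Apply Theorem 1.1 to the transducer of Lemma 6.1; this fixes $q$. The tableaux $T_{\gamma^0}$ and $T_{\gamma^1}$ lie in the same orbit exactly when $\gamma^0$ and $\gamma^1$ do, which happens exactly when the answer is yes.

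By [5, Theorem 4.4], K-promotion on $\mathrm{Inc}^d(a\times b)$ is conjugate to rowmotion on the $a\times b\times(d-a-b+1)$ box. The conjugating map is an entrywise shift followed by a product of toggles, and Vorland [15, §6] gives such a product explicitly, with polynomially many factors. So the reduction carries over to rowmotion. ∎

*Proof of Theorem 1.3.* Use the same transducer. Number its symbols so that, for some $\zeta\in\Sigma$, the accumulators with flag $0$ are less than $\zeta$ and those with flag $1$ are at least $\zeta$. We keep the notation of Section 4, and put $d=np$ and $x=\theta_\Lambda$.

For a configuration $\gamma$ at the start of a lap, let $\lambda(\gamma)$ be the shape formed by the entries at most $p$ in $T_\gamma$. Let $\lambda'$ be the shape formed by the entries at most $d-p$ in $\mathcal P^p(T_\gamma)=T_{\Phi(\gamma)}$. The shape $\lambda'$ is determined by $e_{\Phi(\gamma)}((n-1)\Lambda)=e_\infty+z_n$. Since $z_n$ is blank, $\lambda'$ does not depend on $\gamma$.

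**A box that records the flag.** Among its first $x$ steps, $\pi(\gamma)$ has $k_0+\dots+k_\Lambda+e_\infty+z_1$ up-steps and fewer than $x/2$ down-steps. The up-step of $\Gamma$ with number $k_0+\dots+k_\Lambda+e_\infty+\zeta$ lies within $4H$ of $x(-1,\Lambda+1)=x+2k_0$. It is therefore in a window, and it is marked $O_\rho$ for some $\rho$.

After $x$ steps, the down-reader has not read $O_\rho$, and the up-reader has read it exactly when the flag is $1$. So the box $B=(\rho,x)$ belongs to $\lambda(\gamma)$ exactly when the flag is $0$.

Let $B^*$ be the opposite box, which lies in column $L-1-x$, and let $S=\{B,B^*\}$. Since $L=nx\ge3x$, we have $B^*\notin\lambda(\gamma)$ and $B\in\lambda'$. Hence
$$\nu(\gamma)=|S\setminus\lambda(\gamma)|+|S\setminus\lambda'|$$
equals $2$ for one value of the flag, and equals $1$ or $3$ for the other.

Start from whichever of $\gamma^0,\gamma^1$ has $\nu=2$, and call it $\gamma$. By Lemma 6.1, the average $\bar\nu$ over laps is $2$ if the answer is no, and is $2\pm\frac12$ if the answer is yes.

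**Magnifying the difference.** Let $M=1000d$. Form $\widehat T\in\mathrm{Inc}^{\hat d}(a\times b)$, where $\hat d=d+2M$, by adding $M$ to the entries of $T_\gamma$ that are at most $p$ and adding $2M$ to the others.

The growth diagram of a tableau $T$ has at $(t,u)$ the shape formed by the entries at most $u-t$ in $\mathcal P^t(T)$. Moving a label past an absent label changes no shape. So the diagram of $\widehat T$ is that of $T_\gamma$ with each row and column of index $0$ or $p$ modulo $d$ occurring $M+1$ times.

The entry of $\mathcal P^t(\widehat T)$ in a box is the number of $u\in[t,t+\hat d)$ for which the shape at $(t,u)$ omits that box. Consider these pairs $(t,u)$ over one lap. Up to a total proportion of less than $1/400$, they fall into four equal classes, on which the shape is respectively empty, the full rectangle, $\lambda$ of the current configuration, and $\lambda'$.

The orbit average of $\sigma_S$ is therefore within $\hat d/200$ of
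$$\hat d\left(\tfrac12+\tfrac14\bar\nu\right).$$
This quantity is $\hat d$ when the answer is no, and $\hat d\pm\hat d/8$ when the answer is yes. The two answers thus give cases (a) and (b), respectively. ∎

**Remark 6.2.** The constant $q$ produced here is very large. We do not know the least $q$ for which Theorem 1.2 holds, and in particular whether one repeated entry suffices. All three sides of our boxes grow with the input, so the complexity for a fixed number of rows remains open. Theorem 1.3 concerns individual orbits; it does not settle the question in [2] of which pairs $(P,q)$ are homomesic on every orbit.
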